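\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The Thermodynamic Limit of Perturbed Quantum Crystals:\\ Optimal Conditions on the Defects}
\author{Claude}
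\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quantum electrons in the Coulomb field of fixed nuclei, in the Schr\"odinger and Hartree-Fock models, at any temperature. We prove that perturbing an evenly distributed set of nuclei changes the free energy by at most a constant times the size of the perturbation, uniformly in the volume. Nuclei may be moved, removed or added, may carry large charges and may come close to each other.

Hainzl, Lewin and Solovej obtained the thermodynamic limit of a crystal when the displacements in a ball of radius $L$ add up to $o(L^{6/5})$ and the changes of charge to $o(L)$. We replace both conditions by $o(L^3)$, which is optimal, and we give a remainder estimate in which every term has the optimal order. The main tool is a screening inequality for external charges of either sign.
\end{abstract}

\tableofcontents

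\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

In \cite{HLS2}, Hainzl, Lewin and Solovej studied a crystal made of fixed nuclei and quantum electrons. Using the abstract theory of \cite{HLS1}, they proved that its free energy satisfies
\begin{equation}\label{limit}
F(\Omega_n)=\bar f|\Omega_n|+o(|\Omega_n|)
\end{equation}
along regular sequences of domains, in both the Schr\"odinger and the Hartree-Fock model. This extended Fefferman's theorem for the perfect crystal \cite{F}, which followed the work of Lieb and Lebowitz on quantum nuclei \cite{LL}. Theorem 6 of \cite{HLS2} also allows a perturbation of the crystal, provided that in every ball of radius $L$ the displacements add up to $o(L^{6/5})$ and the changes of charge to $o(L)$. The authors noted that these conditions are probably not optimal. They come from bounding the bare Coulomb field of each defect, and they already exclude a line of vacancies. In this paper we find the optimal conditions.

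Our main estimate compares an evenly distributed set of nuclei $\cK_0$, periodic or not, with an arbitrary set $\cK$:
\begin{equation}\label{intro1}
|F(\Omega,\cK)-F(\Omega,\cK_0)|\le C\,d(\cK,\cK_0),
\end{equation}
where $C$ does not depend on the size of $\Omega$. Up to constants, a displacement by $r$ contributes $\min(r,1)$ to $d$, a change of charge by $z$ contributes $|z|+|z|^{7/3}$, and two nearby nuclei contribute their Coulomb repulsion. In particular a local defect has a bounded energy, whether the material is an insulator or a metal. For a perturbation $\cK$ of a crystal $\cL$ we then prove
\begin{equation}\label{intro2}
\big|F(\Omega,\cK)-\bar f|\Omega|\big|\le C\big(|\partial\Omega|_1+d(\cK,\cL\cap\Omega)\big),
\end{equation}
where $|\partial\Omega|_1$ is the volume of the unit neighborhood of the boundary. Hence \eqref{limit} holds for all perturbations of size $o(L^3)$. Examples show that none of the terms can be improved. We also determine the limit for slow deformations, which are not small in the sense of $d$.

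\medskip

Everything rests on one inequality. Add to the system an external charge density $\sigma$ of either sign, and include its own Coulomb energy. We show that
\begin{description}
\item[(S)] the charge $\sigma$ lowers the free energy by at most $C\int(|\sigma|+\sigma_+^2)$.
\end{description}
To prove this we optimize $\sigma$ together with the electrons, and show that the optimal $\sigma$ vanishes because the mean electrostatic potential is bounded. The upper bound on the potential is obtained by inserting an electron where the potential is largest. For the lower bound we place a positive test charge at its best position and annihilate it with one of the electrons that it attracts. Inequality \textbf{(S)} takes the place of the Graf-Schenker inequality \cite{GS} used in \cite{HLS2}.

Blanc and Lewin \cite{BL} extended \eqref{limit} to stationary random nuclei, with convergence in mean. Finer results on perturbations are known in mean-field theories. For the Thomas-Fermi-von Weizs\"acker model, bounds on the potential are in \cite{CLL}, local stability is in \cite{NO}, and slow deformations are treated in \cite{BLL}. Local defects in reduced Hartree-Fock insulators are studied in \cite{CDL}. Some of our tools also have close relatives. A maximum principle was used for the classical Coulomb gas by Thoma \cite{Th}. Cutting and gluing electric fields, to obtain almost additivity, is central in the work of Armstrong and Serfaty \cite{AS} on that gas. Conditioning on the positions of removed electrons, and bounds on the local number of electrons in Schr\"odinger ground states, appear in the recent proof of the ionization conjecture \cite{OAI}. We use no result from these papers.

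\medskip

Section \ref{sec:prelim} introduces the model and recalls some inequalities. Section \ref{sec:main} contains the theorems and reduces them to a few propositions, which are proved in Section \ref{sec:proofs}. The appendix collects what we need on localization and entropy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We use the units of \cite{HLS2} and ignore the spin. A set of nuclei is a family $\cK=\{(R_k,z_k)\}$ with distinct positions and positive charges, and $m_\cK=\sum_kz_k\delta_{R_k}$. For a bounded open set $\Omega\subset\R^3$ and a finite $\cK$, the Hamiltonian on the fermionic Fock space over $L^2(\Omega)$ is
$$H_{\Omega,\cK}=\sum_i\Big(-\Delta_i-\sum_k\frac{z_k}{|x_i-R_k|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}+\sum_{k<l}\frac{z_kz_l}{|R_k-R_l|},$$
with Dirichlet boundary conditions. We fix a temperature $T\ge0$ and $\mu\in\R$, and set
$$\boxed{F(\Omega,\cK)=\inf_\Gamma\big\{\tr\big((H_{\Omega,\cK}-\mu\cN)\Gamma\big)-TS(\Gamma)\big\},}$$
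where $\cN$ is the number operator and $S(\Gamma)=-\tr\Gamma\log\Gamma$. The case $T=\mu=0$ is the ground state energy. The infimum is over all \emph{states}. By a state we mean a density matrix with finite kinetic energy which commutes with $\cN$, and which in the Hartree-Fock model is also quasi-free. Commutation with $\cN$ does not change the infima of \cite{HLS2}: averaging over the gauge group, or deleting the pairing density \cite{BLS}, neither raises the energy nor lowers the entropy. \emph{All our results hold in both models.}

For a state $\Gamma$ we denote by $\gamma$ its one-body density matrix, by $\rho$ its density and by $\mathfrak t$ its kinetic energy density, so that $|\nabla\sqrt\rho|^2\le\mathfrak t$. The positions of the electrons form a random point measure $X=\sum_i\delta_{x_i}$, with expectation $\E$.

We write $U^r$ for the closed $r$-neighborhood of a set $U$, and $|\partial\Omega|_1=|(\partial\Omega)^1|$. Note that $|(\partial\Omega)^r|\le C_r|\partial\Omega|_1$. For a signed measure we use the norm
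$$\|m\|_*=\sup\Big\{\int f\,dm\ :\ |f|\le1,\ |\nabla f|\le1\Big\}.$$
A parameter $0<\delta\le1$ is fixed throughout. Constants $C,c>0$ may depend on $\delta$, $T$, $\mu$, and on the crystal when there is one.

\subsection{Splitting the Coulomb energy}
Let $v(x)=1/|x|$ and $D(f)=\frac12\int f\,(v*f)$. Fix a smooth radial probability density $\chi$ supported in the unit ball, and put
$$\chi_y=\chi(\cdot-y),\qquad g=\chi*\chi*v,\qquad Y=v-g.$$
By Newton's theorem $0\le Y\le v$ and $Y$ vanishes for $|x|\ge2$. Also $0\le g\le g(0)$, $\hat g\ge0$, and $Y\ge1$ near the origin. For a finite measure $m\ge0$ and a compactly supported $\sigma\in L^2(\R^3)$, we define
\begin{align*}
\cF^0_m(\Gamma)&=\int\big(\mathfrak t-(Y*m+\mu')\rho\big)+\E\sum_{i<j}Y(x_i-x_j)-TS(\Gamma),\\
\cF_m(\Gamma,\sigma)&=\cF^0_m(\Gamma)+\E\,D\big(\chi*(m-X)+\sigma\big),
\end{align*}
where $\mu'=\mu+g(0)/2$, and
$$\boxed{\Phi(\Omega,m)=\inf_\Gamma\cF_m(\Gamma,0).}$$
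For fixed $\sigma$ a minimizing state exists by the direct method, as in \cite[Theorem 4]{HLS2}. The mean potential $\phi_{\Gamma,\sigma}=v*(\chi*(m-\rho)+\sigma)$ is continuous, tends to zero at infinity, and satisfies
\begin{equation}\label{expand}
\cF_m(\Gamma,\sigma+\tau)=\cF_m(\Gamma,\sigma)+\int\tau\,\phi_{\Gamma,\sigma}+D(\tau).
\end{equation}
Expanding $D$, we find
\begin{equation}\label{split}
F(\Omega,\cK)=\Phi(\Omega,m_\cK)+\frac12\int(\kappa*m_\cK)\,dm_\cK+V(\cK).
\end{equation}
Here $\kappa(x)=\min(|x|/\delta^2,1/|x|)-g(x)$ is Lipschitz with compact support, and
$$V(\cK)=\sum_{k<l}z_kz_l\Big(\frac1{|R_k-R_l|}-\frac{|R_k-R_l|}{\delta^2}\Big)_+$$
only involves pairs at distance less than $\delta$. For a quasi-free state, Wick's theorem gives
\begin{equation}\label{wick}
\E\,D\big(\chi*(X-\rho)\big)=\frac{g(0)}2\int\rho-\frac12\iint g(x-y)|\gamma(x,y)|^2\,dx\,dy.
\end{equation}

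\subsection{Some inequalities}
\paragraph{Stability of matter.} Lieb and Thirring proved that the fermionic Coulomb Hamiltonian is bounded below by $-C(\cN+\sum_kz_k^{7/3})$ for all positions of the nuclei \cite{LT,Lieb}. With the charges $z_k/\eta$, this gives for every $\eta>0$
\begin{equation}\label{stab}
\sum_{i,k}\frac{z_k}{|x_i-R_k|}\le\eta\sum_i(-\Delta_i)+\eta\sum_{i<j}\frac1{|x_i-x_j|}+C_\eta\big(\cN+W(\cK)\big),
\end{equation}
where $W(\cK)=\sum_kz_k^{7/3}+\sum_{k<l}z_kz_l/|R_k-R_l|$.

\paragraph{Short-range terms.} If $m(B(x,1))\le1/\delta$ for all $x$, the local Hardy inequality gives
\begin{equation}\label{hardy}
Y*m\le-\Delta/4+C.
\end{equation}
If $U$ has bounded diameter, dividing it into small cubes on which $Y(x-y)\ge1$ gives
\begin{equation}\label{count}
X(U)^2\le C\sum_{i\ne j,\ x_i,x_j\in U}Y(x_i-x_j)+CX(U).
\end{equation}

\paragraph{Entropy.} For a state in an open set $O$ and $s\ge1$,
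\begin{equation}\label{entropy}
TS(\Gamma)\le\frac14\int\mathfrak t+s\int\rho+Cs^{-4}|O|.
\end{equation}
Indeed, for $T>0$ the Gibbs variational principle gives this with the last term replaced by $Te^{-s/T}\tr_{L^2(O)}e^{\Delta/4T}\le CT^{5/2}e^{-s/T}|O|$.

\paragraph{Thomson's principle.} We have
\begin{equation}\label{thomson}
D(f)\le\frac1{8\pi}\int|E|^2\qquad\text{whenever }\dive E=4\pi f,
\end{equation}
with equality for $E=-\nabla v*f$. If $f$ has integral zero and is supported in a ball or a parallelepiped $Q$, the Neumann problem provides such a field supported in $\overline Q$, with $\|E\|_2\le C_Q\|f\|_2$.

\section{Thermodynamic limit of perturbed crystals}\label{sec:main}

\subsection{The perturbed crystal}

\begin{definition}[Thick domains, regular nuclei]
A bounded open set $\Omega$ is \emph{$\delta$-thick} if each of its points is within distance $1/\delta$ of the center of a ball of radius $\delta$ contained in $\Omega$. A set of nuclei is \emph{$\delta$-regular} if its charges are at most $1/\delta$ and its mutual distances are at least $\delta$. It \emph{fills} $\Omega$ if every ball of radius $1/\delta$ centered in $\Omega$ contains a nuclear charge at least $\delta$.
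\end{definition}

The cone property assumed in \cite{HLS2} implies thickness. We measure the size of a perturbation $\cK=\{(R_k,z_k)\}$ of $\cK_0$ by
$$\boxed{d(\cK,\cK_0)=\|m_\cK-m_{\cK_0}\|_*+\sum_k\Big(z_k-\frac1\delta\Big)_+^{7/3}+\sum_{\substack{k<l\\|R_k-R_l|<\delta}}\frac{z_kz_l}{|R_k-R_l|}.}$$
Moving a charge $z$ by a distance $r$ adds at most $z\min(r,2)$ to the first term, and adding or removing it adds at most $z$.

\begin{thm}[Cost of a perturbation]\label{thm:cost}
Let $\Omega$ be $\delta$-thick, and let $\cK_0$ and $\cK$ be finite sets of nuclei in $\Omega^{1/\delta}$. Assume that $\cK_0$ is $\delta$-regular and fills $\Omega$. Then
$$|F(\Omega,\cK)-F(\Omega,\cK_0)|\le C\,d(\cK,\cK_0),$$
where $C$ depends only on $\delta$, $T$ and $\mu$.
\end{thm}

Now let $\cL$ be a crystal, that is, a nonempty set of nuclei which is periodic under a lattice $\Lambda$, with finitely many nuclei per cell. We take $\delta$ so small that $\cL$ is $\delta$-regular and fills $\R^3$.

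\begin{thm}[Thermodynamic limit for the perturbed crystal]\label{thm:crystal}
There is a number $\bar f=\bar f(\cL)$, depending also on $T$, $\mu$ and the model, such that for every $\delta$-thick $\Omega$ and every finite set $\cK$ of nuclei in $\Omega$,
$$\big|F(\Omega,\cK)-\bar f|\Omega|\big|\le C\big(|\partial\Omega|_1+d(\cK,\cL\cap\Omega)\big).$$
\end{thm}

In the notation of \cite{HLS2}, let $\cL'$ be obtained by replacing each $(R,z)\in\cL$ by $(R+D_{\rm dis}(R),z+D_{\rm ch}(z))$ and adding defects $(R_i,z_i)$. As there, assume that $D_{\rm dis}$ and $D_{\rm ch}$ are bounded and that $\cL'$ has a positive minimal distance.

\begin{cor}[Perturbations of zero density]\label{cor:zero}
Assume that, as $L\to\infty$,
\begin{equation}\label{oL3}
\sup_{x\in\R^3}\Big\{\sum_{R\in B(x,L)}\big(|D_{\rm dis}(R)|+|D_{\rm ch}(z)|\big)+\sum_{R_i\in B(x,L)}z_i\Big\}=o(L^3).
\end{equation}
Then $F(\Omega_n,\cL'\cap\Omega_n)/|\Omega_n|\to\bar f$ for every sequence of $\delta$-thick domains with $|\partial\Omega_n|_1=o(|\Omega_n|)$.
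\end{cor}

\begin{proof}
The charges are bounded by \eqref{oL3}, so $\cL'$ is $\delta$-regular for small $\delta$, and only the first term of $d$ is present. Covering $\Omega_n$ by cubes of side $L$, we bound it by $o_{L\to\infty}(1)|\Omega_n|+C_L|\partial\Omega_n|_1$. Now apply Theorem \ref{thm:crystal}.
\end{proof}

The domains of \cite[Theorem 6]{HLS2} are thick and satisfy $|\partial\Omega_n|_1\le C|\Omega_n|^{2/3}$, so that theorem is contained in Corollary \ref{cor:zero}. Its condition on the diameter is not needed. The next result, proved in Section \ref{sec:opt}, shows that the terms of $d$ have the right order.

\begin{prop}[Optimality]\label{prop:opt}
Let $\Omega$ and $\cK_0$ be as in Theorem \ref{thm:cost}. Select $n$ nuclei of $\cK_0$ with $z_k\ge\delta$ and $B(R_k,\delta)\subset\Omega$.

\smallskip\noindent$\bullet$ If a charge in $[\delta,1/\delta]$ is placed at distance $r<\delta/2$ from each of them, either by adding it or by moving another nucleus, then $F(\Omega,\cK)-F(\Omega,\cK_0)\ge n(c/r-C)$.

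\smallskip\noindent$\bullet$ If each of their charges is increased by $z\ge1$, then $F(\Omega,\cK)-F(\Omega,\cK_0)\le n(C-cz^{7/3})$.
\end{prop}

\begin{remark}
Fix $r$ small or $z$ large, and select a sparse periodic family of nuclei in $\cL$. Then the limit changes by an amount proportional to the density of this family. Thus $o(L^3)$ in \eqref{oL3} cannot be replaced by a bound $\eps L^3$, for any $\eps>0$, either for displacements or for charges. For the same reason the linear dependence on $\|m_\cK-m_{\cK_0}\|_*$ is optimal. A single defect of charge $z_n$, placed on a site at distance at least $\delta$ from $\partial\Omega_n$, leaves the limit unchanged if and only if $z_n=o(|\Omega_n|^{3/7})$.
\end{remark}

\begin{remark}\label{rem:surface}
The surface term is also optimal. For the dilates of a lattice cell by a factor $\ell$, the remainder can be $o(\ell^2)$ for at most one value of $\mu$; see Section \ref{sec:opt}. We do not claim that the surface energy, or the energy of a defect, has a limit.
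\end{remark}

\subsubsection*{Proof of Theorems \ref{thm:cost} and \ref{thm:crystal}}
We call a pair $(\Omega,m)$ \emph{admissible} if $\Omega$ is $\delta$-thick and $m\ge0$ is a measure on $\Omega^{1/\delta}$ with $m(B(x,1))\le1/\delta$ for all $x$. We call it \emph{$\eps$-dense}, for $0<\eps\le1$, if in addition $m(B(x,1/\delta))\ge\eps$ for all $x\in\Omega$. Both properties persist when $\delta$ decreases. When applying the propositions below, we replace $\delta$ by a smaller constant without further comment.

\subsubsection*{Step 1. Screening.}
Put $\Pi(\sigma)=\int(|\sigma|+\sigma_+^2)$. The precise form of \textbf{(S)} is the following.

\begin{prop}[Screening]\label{prop:screen}
Let $(\Omega,m)$ be admissible. Every minimizer for $\Phi(\Omega,m)$ satisfies, for every ball $B$ of radius one,
\begin{equation}\label{local}
\int_B\mathfrak t+\E X(B)^2+\E\sum_{i\ne j}\1_B(x_i)Y(x_i-x_j)+\|Y*\rho\|_{W^{1,\infty}}\le C.
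\end{equation}
If $(\Omega,m)$ is $\eps$-dense, every minimizer also satisfies $\|\phi_{\Gamma,0}\|_{W^{1,\infty}}\le C\eps^{-1/2}$. Moreover, for all states $\Gamma$ and all bounded compactly supported $\sigma$,
\begin{equation}\label{screen}
\Phi(\Omega,m)\le\cF_m(\Gamma,\sigma)+C\eps^{-1/2}\,\Pi(\sigma).
\end{equation}
\end{prop}

This is proved in Section \ref{sec:screen}.

\subsubsection*{Step 2. Bounded perturbations.}
Since $\eps^{-1/2}$ is integrable at zero, only one of the two measures that we compare has to be dense.

\begin{prop}[Lipschitz continuity]\label{prop:lip}
Let $(\Omega,m)$ be admissible and let $(\Omega,m_0)$ be $\eps$-dense. Then, for $\Gamma$ and $\sigma$ as above,
\begin{gather}
\Phi(\Omega,m_0)\le\cF_m(\Gamma,\sigma)+C\eps^{-1/2}\big(\Pi(\sigma)+\|m-m_0\|_*\big),\label{screen2}\\
|\Phi(\Omega,m)-\Phi(\Omega,m_0)|\le C\eps^{-1/2}\|m-m_0\|_*.\label{lip}
\end{gather}
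\end{prop}

The proof is in Section \ref{sec:lip}.

\subsubsection*{Step 3. Large defects, and proof of Theorem \ref{thm:cost}.}
Let $A$ be a finite family of cubes of the unit grid, and let $m^h$ be the measure of finitely many nuclei lying in these cubes. Denote by $Z_a$ the total charge of those in the cube $a$, and by $W_a$ the corresponding quantity in \eqref{stab}. Since $z^2\le z+z^{7/3}$, we have $Z_a^2\le C(1+W_a)$.

\begin{prop}[Large defects and changes of domain]\label{prop:large}
Let $(\Omega,m)$ be admissible, let $(\Omega,m_0)$ be $\delta$-dense, and put $\mathcal E=\|m-m_0\|_*+\sum_{a\in A}(1+W_a)$.

\smallskip\noindent$\bullet$ If $\widetilde\Omega\supset\Omega$ is open and $\widetilde\Omega\setminus\Omega$ is covered by the cubes of $A$, then
\begin{equation}\label{large1}
\Phi(\widetilde\Omega,m+m^h)\ge\Phi(\Omega,m_0)-C\mathcal E.
\end{equation}
$\bullet$ If every cube of $A$ meets $\Omega^{1/\delta}$, then
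\begin{equation}\label{large2}
\Phi(\Omega,m+m^h)\le\Phi(\Omega,m_0)+C\mathcal E.
\end{equation}
\end{prop}

We prove this in Section \ref{sec:large}, and now deduce Theorem \ref{thm:cost}. Put $m_0=m_{\cK_0}$ and $d=d(\cK,\cK_0)$. Let $C_0\ge1$ bound the mass of $m_0$ in the unit neighborhood of any unit cube. Let $A$ consist of the cubes in which $\cK$ has charge larger than $2C_0$, and write $m_\cK=m+m^h$, where $m^h$ is the part in these cubes. Then $(\Omega,m)$ is admissible.

Testing $m_\cK-m_0$ with $(1-\dist(\cdot,\bigcup A))_+$ gives $\sum_aZ_a-C_0\#A\le d$. Therefore
$$\sum_{a\in A}(1+Z_a)+\|m-m_0\|_*\le Cd.$$
Divide each cube into subcubes of diameter less than $\delta$. By the Cauchy-Schwarz inequality, $Z_a^2$ is bounded by a constant times $\sum z_k^2$ plus the repulsion of the pairs closer than $\delta$, both taken in the cube $a$. Also $z^2+z^{7/3}\le Cz+C(z-1/\delta)_+^{7/3}$. Hence $\sum_a(Z_a^2+W_a)\le Cd$, and Proposition \ref{prop:large} gives $|\Phi(\Omega,m_\cK)-\Phi(\Omega,m_0)|\le Cd$.

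It remains to compare the other terms of \eqref{split}. We have $V(\cK_0)=0$ and $0\le V(\cK)\le d$. The terms of $\int(\kappa*m_\cK)\,dm_\cK$ involving $m^h$ are bounded by $C\sum_a(Z_a+Z_a^2)$. Finally $\kappa*(m+m_0)$ is bounded in $W^{1,\infty}$, so
$$\Big|\int(\kappa*m)\,dm-\int(\kappa*m_0)\,dm_0\Big|\le C\|m-m_0\|_*.$$
This proves Theorem \ref{thm:cost}.\qed

\subsubsection*{Step 4. Almost additivity.}
Let $(Q_a)_{a\in\Lambda}$ be the tiling by half-open lattice parallelepipeds, which we call cells. Let $m\ge0$ be a measure on $\R^3$, not necessarily periodic, with $\eps\le m(Q_a)\le1/\eps$ for all $a$. For a finite $B\subset\Lambda$, let $m_B$ be the restriction of $m$ to $\bigcup_{a\in B}Q_a$ and let $\Omega_B$ be the interior of this union. We write $\Phi(B)=\Phi(\Omega_B,m_B)$ and $|\partial B|_1=|\partial\Omega_B|_1$.

\begin{prop}[Gluing and cutting]\label{prop:add}
With constants depending also on $\Lambda$ and $\eps$, we have $|\Phi(B)|\le C\#B$. For every partition $B=\bigcup_kB_k$,
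\begin{equation}\label{glue}
\Phi(B)\le\sum_k\Phi(B_k)+C\sum_k|\partial B_k|_1.
\end{equation}
For every finite $A\subset\Lambda$, with $B-A=\{b-a:b\in B,\ a\in A\}$,
\begin{equation}\label{cut}
\sum_{j\in\Lambda}\Phi\big(B\cap(A+j)\big)\le\#A\;\Phi(B)+C\,\#(B-A)\,|\partial A|_1.
\end{equation}
\end{prop}

This is proved in Section \ref{sec:add}. General domains reduce to unions of cells, as follows. Let $B$ index the cells contained in $\Omega$, and let $(\Omega,m_0)$ be $\eps$-dense with $m_0=m$ on these cells. Then
\begin{equation}\label{cells}
|\Phi(\Omega,m_0)-\Phi(B)|\le C|\partial\Omega|_1,\qquad|\partial B|_1+|\Omega\setminus\Omega_B|\le C|\partial\Omega|_1.
\end{equation}
Indeed $m_0-m_B$, $\partial\Omega_B$ and $\Omega\setminus\Omega_B$ all lie within bounded distance of $\partial\Omega$. By \eqref{lip} we may replace $m_0$ by $m_B$. Then $\Phi(\Omega,m_B)\le\Phi(B)$ because $\Omega_B\subset\Omega$, and \eqref{large1} with $m^h=0$ gives the converse up to $C|\partial\Omega|_1$.

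\subsubsection*{Step 5. Proof of Theorem \ref{thm:crystal}.}
Take $m=m_\cL$. Let $B_\ell$ be a box of $\ell\times\ell\times\ell$ cells and put $\bar e=\liminf_\ell\ell^{-3}\Phi(B_\ell)$. Fix a nonempty finite $A$ and apply \eqref{cut} with $B=B_\ell$. There are $\ell^3+O(\ell^2)$ nonempty sets $B_\ell\cap(A+j)$, and all but $O(\ell^2)$ of them are translates of $A$. Letting $\ell\to\infty$, we obtain
\begin{equation}\label{upper}
\Phi(A)\le\bar e\,\#A+C|\partial A|_1.
\end{equation}
For the converse, place $n\ge c_A\ell^3$ disjoint translates of $A$ in $B_\ell$. Their complement $A_0$ in $B_\ell$ satisfies $|\partial A_0|_1\le n|\partial A|_1+C\ell^2$. By \eqref{glue}, and by \eqref{upper} applied to $A_0$,
$$\bar e\,\ell^3-o(\ell^3)\le\Phi(B_\ell)\le n\Phi(A)+\bar e\,(\ell^3-n\#A)+Cn|\partial A|_1+C\ell^2.$$
Dividing by $n$ and letting $\ell\to\infty$ gives $\Phi(A)\ge\bar e\,\#A-C|\partial A|_1$.

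Now let $\cK_0=\cL\cap\Omega^{1/\delta}$, which fills $\Omega$. By \eqref{cells},
$$\Phi(\Omega,m_{\cK_0})=\bar e\,|\Omega|/|Q_0|+O(|\partial\Omega|_1).$$
Since $\kappa$ has compact support and $\cL$ is periodic, the second term of \eqref{split} is also a constant times $|\Omega|$, up to $O(|\partial\Omega|_1)$. Thus $F(\Omega,\cK_0)=\bar f|\Omega|+O(|\partial\Omega|_1)$ for some $\bar f$. We conclude by Theorem \ref{thm:cost}, since $d(\cK,\cK_0)\le d(\cK,\cL\cap\Omega)+C|\partial\Omega|_1$.\qed

\subsection{Slowly deformed crystals}
A slow deformation moves all the nuclei, so $d$ is of the order of the volume. The limit is then decided by the local statistics of the nuclei. Let $\mathfrak X$ be the compact metrizable space of the measures $m_\cK$ with $\cK$ $\delta$-regular, finite or infinite, with the vague topology.

\begin{thm}[The limit depends only on the local statistics]\label{thm:stat}
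There is a weakly continuous affine function $\bar f$ on the translation-invariant probability measures on $\mathfrak X$, with the following property. Let $\Omega_n$ be $\delta$-thick with $|\partial\Omega_n|_1=o(|\Omega_n|)$, and let $\cK_n$ be $\delta$-regular sets of nuclei in $\Omega_n$. If the law of $m_{\cK_n-x}$, with $x$ uniform in $\Omega_n$, converges weakly to $P$, then
$$\lim_{n\to\infty}\frac{F(\Omega_n,\cK_n)}{|\Omega_n|}=\bar f(P).$$
\end{thm}

\begin{cor}[Elastic energy]\label{cor:CB}
Let $u:\R^3\to\R^3$ be bi-Lipschitz and let $U$ be a bounded convex open set. Put $\cK_n=\{(nu(R/n),z):(R,z)\in\cL,\ R\in nU\}$. Then
$$\lim_{n\to\infty}n^{-3}F\big(nu(U),\cK_n\big)=\int_U|\det\nabla u(x)|\;\bar f\big(\nabla u(x)\cL\big)\,dx.$$
\end{cor}

This is the Cauchy-Born energy, derived for Thomas-Fermi type models in \cite{BLL}. Both results are proved in Section \ref{sec:stat}.

\section{Proofs}\label{sec:proofs}

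\subsection{Removing electrons}
Our basic operation turns some electrons into classical external charges. For a bounded set $U$, let
$$\theta=\theta_U=\sin^2(\pi\xi^2/2),\qquad\xi=(1-\dist(\cdot,U))_+.$$
Then $\theta=1$ on $U$, $\theta=0$ outside $U^1$, and for $0<t\le1$
\begin{equation}\label{IMSerr}
|\nabla\sqrt{t\theta}|^2+|\nabla\sqrt{1-t\theta}|^2\le t\pi^2\xi^2\le t\pi^2\sqrt\theta.
\end{equation}
Given a state $\Gamma$, put
$$\cT=\tr(-\Delta\,\sqrt\theta\gamma\sqrt\theta),\qquad\cP=\E\sum_{i\ne j}\theta(x_i)Y(x_i-x_j).$$
Mark each electron independently with probability $t\theta(x_i)$. Let $\Xi$ be the point measure of the marked electrons and $|\Xi|$ their number. Let $\Gamma_\Xi$ be the conditional state of the other electrons, as given by Lemma \ref{lem:cond} in the appendix.

\begin{lemma}[Removal]\label{lem:removal}
For all $m$, $\sigma$ and $s\ge1$,
\begin{equation}\label{removal}
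\cF_m(\Gamma,\sigma)\ge\E\,\cF_m(\Gamma_\Xi,\sigma-\chi*\Xi)+t\cR-Cs^{-4}|U^1|,
\end{equation}
where
$$\cR=\frac34\cT+\frac12\cP-\int\theta\,(Y*m+\mu'+s)\rho-\pi^2\int\sqrt\theta\rho.$$
Moreover, for every $\eta>0$,
\begin{equation}\label{absorb}
\int\theta\rho\le\int\sqrt\theta\rho\le\eta\cP+C_\eta|U^1|.
\end{equation}
\end{lemma}

\begin{proof}
The long-range terms on the two sides of \eqref{removal} are equal. The localized state of the marked electrons has kinetic energy $t\cT$, and the IMS error is bounded by \eqref{IMSerr}. A pair contains a marked electron with probability at least $t(\theta(x_i)+\theta(x_j))/2$, which gives $t\cP/2$. The entropy is bounded by Lemma \ref{lem:cond} and by \eqref{entropy} for the marked electrons. This proves \eqref{removal}.

For \eqref{absorb}, cover $U^1$ by at most $C|U^1|$ disjoint small cubes on which $Y(x-y)\ge1$. In a cube with $n\ge2$ electrons, use
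$$\sqrt{\theta(x_i)}\le\eta(n-1)\theta(x_i)+\frac1{4\eta(n-1)}$$
and sum over $i$. A cube with one electron contributes at most $1$.
\end{proof}

\subsection{Screening: proof of Proposition \ref{prop:screen}}\label{sec:screen}
We may assume $\Omega\ne\emptyset$. Let $\lambda\ge1$, and let $L$ be so large that $\Omega^4\subset B(0,L)$. We consider pairs $\omega=(\Gamma,\sigma)$ with $\sigma\in L^2(B(0,L))$ and $\sigma\ge-L$. A \emph{test charge} is a function
$$\tau=\alpha\chi_x-\sum_{j=1}^n\chi_{y_j},\qquad\alpha\in\{0,1\},\quad x\in\Omega^2,\quad n\ge0,\quad y_j\in\R^3.$$
We define
$$\cG_\tau(\omega)=\cF_m(\Gamma,\sigma+\tau)+\lambda\Pi(\sigma),\qquad G(\tau)=\min_\omega\cG_\tau(\omega).$$
The minimum exists because $\Pi$ is convex and coercive in $L^2$ on $\{\sigma\ge-L\}$, and $\sigma\mapsto v*\sigma$ is compact from $L^2(B(0,L))$ to $L^\infty$. \emph{The constants below do not depend on $\lambda$, $L$, $\tau$ or $\eps$.}

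For a minimizer, put $\phi=\phi_{\Gamma,\sigma+\tau}$. Varying $\sigma$ in \eqref{expand}, we find almost everywhere in $B(0,L)$
\begin{equation}\label{EL}
\sigma_+=\frac{(-\phi-\lambda)_+}{2\lambda},\qquad\phi\ge\lambda\quad\text{on }\{\sigma<0\}.
\end{equation}

\paragraph{Step 1. Every minimizer satisfies $\phi\le C$.}
Suppose that $M=\max\phi>0$. By \eqref{EL}, $\phi$ is subharmonic on $\{\phi>0\}\setminus\Omega^{1/\delta+3}$, so the maximum is attained at some $x_0\in\Omega^{1/\delta+3}$. The function $w=M-\phi\ge0$ satisfies $\sigma_+\le w$. Since $\chi*m+\tau\le C$, Poisson's equation gives
$$(-\Delta+16)w\ge w+\chi*\rho-C.$$
Convolve with $e^{-4|x|}/(4\pi|x|)$ and use $w(x_0)=0$. We obtain for every $R$
\begin{equation}\label{harnack}
\int_{B(x_0,R)}(w+\rho+\sigma_+)\le C_R.
\end{equation}
By thickness, there is a ball $B(y_0,\delta)\subset\Omega$ within bounded distance of $x_0$. By \eqref{harnack}, $\chi*\phi\ge M-C$ on this ball. We insert an electron there.

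\emph{Schr\"odinger model.} Fix $y\in B(y_0,\delta/2)$ and put $r(X)=\min(\delta/2,\min_i|x_i-y|)$. Choose a smooth $\zeta$ supported in $(1,4)$ with $\sum_{k\in\Z}\zeta(2^kr)^2=1$ for $r>0$. Apply Lemma \ref{lem:meas} with $f_k=\zeta(2^kr(X))$, which vanishes unless $k\ge1$. We have
$$\sum_k|\nabla f_k|^2\le Cr^{-2},\qquad-\sum_kp_k\log p_k\le\sum_kp_k4^k\le16\,\E r^{-2},$$
where we used $\sum_{k\ge1}e^{-4^k}\le1$. The state $\Gamma_k$ has no electron in $B(y,2^{-k})$. We add one in this ball, in a radial orbital $u_k$ with kinetic energy at most $C4^k$. This does not change the entropy.

Given $X$, the short-range repulsion felt by the new electron is at most $\sum_i\1(|x_i-y|\le3)/|x_i-y|$, by Newton's theorem. Its short-range attraction is negative. The long-range term changes by $D(\chi)-\int|u_k|^2\psi_X$, where
$$\psi_X=\chi*v*\big(\chi*(m-X)+\sigma+\tau\big).$$
By \eqref{harnack}, $-\Delta\psi_X\le C$ on $B(y_0,\delta)$, so $\int|u_k|^2\psi_X\ge\psi_X(y)-C$. Finally $\E\psi_X=\chi*\phi$. Each of the new states has a free energy at least that of $\Gamma$. Averaging over $k$, we get
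$$0\le-\chi*\phi(y)+C+C\int_{|x-y|\le3}\frac{\rho(x)}{|x-y|^2}\,dx.$$
We average over $y$ and use \eqref{harnack}. Since $|x|^{-2}$ is locally integrable, $M\le C$.

\emph{Hartree-Fock model.} The mean-field operator is
$$h=-\Delta-Y*m-\mu-\chi*\phi+Y*\rho-\mathcal X,$$
where $\mathcal X\ge0$ has kernel $\gamma(x,y)v(x-y)$. The part of $\mathcal X$ coming from $Y$ is at most $Y*\rho$, because $|\gamma(x,y)|^2\le\rho(x)\rho(y)$. The part coming from $g$ is at most $g(0)$, because $\hat g\ge0$ and $\gamma\le1$. With \eqref{hardy}, this gives $h\ge-M-C_1$ for a constant $C_1\ge0$. The Euler-Lagrange equation is $\gamma=(1+e^{h/T})^{-1}$ for $T>0$, and it gives $\gamma\ge\1(h<0)$ for $T=0$. In both cases $\gamma\ge\frac12\1(h<0)$.

Let $f$ be a fixed normalized bump in $B(y_0,\delta)$, and put $u_p=fe^{ip\cdot x}$. Since
$$\int_{\R^3}\langle u_p,\gamma u_p\rangle\,dp=(2\pi)^3\int f^2\rho\le C,$$
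there is a $p$ with $|p|\le C$ and $\langle u_p,\gamma u_p\rangle\le1/4$. By \eqref{harnack}, $\langle u_p,hu_p\rangle\le-M+C$. As $\1(h\ge0)\le(h+M+C_1)/M$, we obtain $1/4\ge(1-C/M)/2$. So again $M\le C$.

\smallskip

From now on we take $\lambda$ larger than this bound on $\phi$. Then \eqref{EL} shows that \emph{$\sigma\ge0$ for every minimizer}. Using a minimizer for $\tau-\chi_y$ as a trial pair for $\tau$, we also get from \eqref{expand}
\begin{equation}\label{insert}
G(\tau)\le G(\tau-\chi_y)+C\qquad\text{for all }y\in\R^3.
\end{equation}

\paragraph{Step 2. Local bounds.}
Apply Lemma \ref{lem:removal} to a minimizer, with $t=s=1$ and $U$ a ball of radius $3$. By \eqref{insert},
$$G(\tau)\ge\E\,G(\tau-\chi*\Xi)+\cR-C\ge G(\tau)-C\int\theta\rho+\cR-C.$$
With \eqref{hardy} and \eqref{absorb}, this gives $\cT+\cP\le C$, and then $\int\theta\rho\le C$. The first three terms of \eqref{local} are therefore bounded, by \eqref{count}. The last one is bounded by Hardy's inequality for $\sqrt\rho$, since $Y+|\nabla Y|\le C|x|^{-2}$.

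So far we have not used density. The arguments also apply when $\sigma$ is frozen at $0$. This proves the first assertion of the proposition.

Next we show that
\begin{equation}\label{sigmabd}
0\le\sigma\le C\qquad\text{for minimizers with $\tau=0$ or $\tau=\chi_x-\chi_y$, $x,y\in\Omega^2$.}
\end{equation}
If $\sigma\ne0$, then $\phi$ has a negative minimum. It is attained at some $x_1\in\Omega^3$, because $\phi$ is superharmonic outside this set. By \eqref{EL}, $\sigma$ is continuous in $B(0,L)$ and maximal at $x_1$. Since $\phi$ cannot be strictly superharmonic near a minimum, $\sigma(x_1)\le\chi*\rho(x_1)+\|\chi\|_\infty\le C$.

\paragraph{Step 3. The energy of a dipole.}
For any pair $\omega$, put
$$e(\omega)=\cG_0(\omega)-G(0)\ge0,\qquad\psi_\omega=\chi*\phi_{\Gamma,\sigma}.$$
Then $\cG_{\pm\chi_x}(\omega)=G(0)+e(\omega)\pm\psi_\omega(x)+D(\chi)$. Define the binding energy of a positive test charge by
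$$K=\Big(G(0)+D(\chi)-\min_{x\in\Omega^2}G(\chi_x)\Big)_+.$$
We claim that if $\sigma\ge0$, then
\begin{equation}\label{osc}
-K-e(\omega)\le\psi_\omega\le C+e(\omega)\qquad\text{on }\R^3.
\end{equation}
The upper bound is \eqref{insert} with $\tau=0$. The lower bound holds on $\Omega^2$ by the definition of $K$. It extends to $\R^3$ because $\psi_\omega$ is superharmonic outside $\Omega^2$ and tends to zero at infinity.

Let $x,y\in\Omega^2$ and let $\omega$ minimize $\cG_{\chi_x-\chi_y}$. By Step 2, $|\Delta\psi_\omega|\le C$. The interior gradient estimate gives, for every $R>0$,
$$\|\nabla\psi_\omega\|_\infty\le C(R^{-1}\operatorname{osc}\psi_\omega+R).$$
Choose $R$ equal to a large multiple of $|x-y|$. By \eqref{osc},
$$|\psi_\omega(x)-\psi_\omega(y)|\le\tfrac12\operatorname{osc}\psi_\omega+C|x-y|^2\le\tfrac12K+e(\omega)+C(1+|x-y|^2).$$
Since $G(\chi_x-\chi_y)\ge G(0)+e(\omega)+\psi_\omega(x)-\psi_\omega(y)$, the excess $e(\omega)$ cancels and
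\begin{equation}\label{dipole}
G(\chi_x-\chi_y)\ge G(0)-\tfrac12K-C(1+|x-y|^2).
\end{equation}

\paragraph{Step 4. If $(\Omega,m)$ is $\eps$-dense, then $K\le C\eps^{-1/2}$.}
Suppose that $K>0$. Let $x_0\in\Omega^2$ minimize $G(\chi_x)$, and let $\omega$ minimize $\cG_{\chi_{x_0}}$. Then $\psi_\omega(x_0)=-K-e(\omega)$, so $x_0$ is a global minimum of $\psi_\omega$ by \eqref{osc}. Compare $\psi_\omega(x_0)$ with the average over the sphere of radius $R=2/\delta+10$. Using $\sigma\ge0$, we get
$$0\le\int\Big(\frac1{|x-x_0|}-\frac1R\Big)_+\big(\chi*\chi*(\rho-m)\big)(x)\,dx.$$
By density the term with $m$ is at least $c\eps$. Hence, with $U=B(x_0,R+2)$ and $\theta=\theta_U$,
$$c\eps\le b:=\int\theta\rho\le C.$$

We apply Lemma \ref{lem:removal} with $t=c_1b$ and $s=1+b^{-1/2}$, where $c_1$ is a small constant. By Step 2, $\E|\Xi|=tb$ and $\E\big[|\Xi|(|\Xi|-1)\big]\le Ct^2\le tb$. So the probability $p$ that $\Xi\ne0$ satisfies $tb/2\le p\le tb$. On this event we use \eqref{dipole} for one marked electron and \eqref{insert} for the others:
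$$G(\chi_{x_0}-\chi*\Xi)\ge G(0)-\tfrac12K-C|\Xi|.$$
Thus \eqref{removal} gives
$$G(\chi_{x_0})\ge(1-p)G(\chi_{x_0})+p\big(G(0)-\tfrac12K\big)-Ctb+t\cR-Cs^{-4}.$$
Now $G(\chi_{x_0})=G(0)+D(\chi)-K$ and $s^{-4}\le b^2\le Ctb$. By \eqref{hardy} and the bound $\int\sqrt\theta\rho\le Cb^{1/2}$, we have $\cR\ge-C(b+b^{1/2})$. Altogether $pK\le Ct(b+b^{1/2})$, which proves the claim.

\paragraph{Step 5. Conclusion.}
Let $\omega$ minimize $\cG_0$. By \eqref{osc}, $\chi*\phi\ge-K$. By Step 2, $|\Delta\phi|\le C$, and hence $|\phi-\chi*\phi|\le C$. Therefore $\phi\ge-C\eps^{-1/2}$, with $C$ independent of $\lambda$. Choose $\lambda$ equal to a larger multiple of $\eps^{-1/2}$. Then \eqref{EL} forces $\sigma=0$, so $G(0)=\Phi(\Omega,m)$. As $L$ is arbitrary, this is \eqref{screen}.

It also follows that $(\Gamma,0)$ minimizes $\cG_0$ whenever $\Gamma$ is a minimizer for $\Phi(\Omega,m)$. The bounds on $\phi$ and $\Delta\phi$ then give the bound on $\nabla\phi$.\qed

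\subsection{Bounded perturbations: proof of Proposition \ref{prop:lip}}\label{sec:lip}
Let $\lambda=C\eps^{-1/2}$ be as in \eqref{screen}. It suffices to prove \eqref{screen2}, with the coefficient $\lambda$ in front of $\Pi$, for a pair which minimizes $\cF_m(\Gamma,\sigma)+\lambda\Pi(\sigma)$ as in Section \ref{sec:screen}. Such a pair satisfies \eqref{local} and \eqref{sigmabd}, whose proofs did not use density.

Put $\tau=\chi*(m-m_0)$. Then $|\tau|\le C$ and $\|\tau\|_1\le C\|m-m_0\|_*$, so $\Pi(\sigma+\tau)\le\Pi(\sigma)+C\|m-m_0\|_*$. Moreover
$$\cF_{m_0}(\Gamma,\sigma+\tau)-\cF_m(\Gamma,\sigma)=\int(Y*\rho)\,d(m-m_0)\le C\|m-m_0\|_*.$$
Hence \eqref{screen2} follows from \eqref{screen} for $m_0$. Taking $\sigma=0$ gives one half of \eqref{lip}.

For the other half, let $m_t=(1-t)m+tm_0$, which is $t\eps$-dense. What we have just proved gives
$$\Phi(\Omega,m_{t/2})\le\Phi(\Omega,m_t)+C(t\eps)^{-1/2}\,t\,\|m-m_0\|_*.$$
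We sum over $t=2^{-j}$, $j\ge0$. Finally $\Phi(\Omega,m)\le\Phi(\Omega,m_t)+o(1)$ as $t\to0$ with $\Omega$ fixed. This is seen by using the minimizer for $m_t$, which satisfies \eqref{local}, as a trial state.\qed

\subsection{Large defects: proof of Proposition \ref{prop:large}}\label{sec:large}
\paragraph{Lower bound.} Let $\Gamma$ be a minimizer for $\Phi(\widetilde\Omega,m+m^h)$. Apply Lemma \ref{lem:removal} with $t=s=1$ and with $U$ the $3$-neighborhood of the cubes of $A$. Then $|U^1|\le C\#A$. The states $\Gamma_\Xi$ live in $\Omega$, outside the support of $Y*m^h$. Hence, by \eqref{screen2},
\begin{align*}
\cF_{m+m^h}(\Gamma_\Xi,-\chi*\Xi)&=\cF_m\big(\Gamma_\Xi,\chi*(m^h-\Xi)\big)\\
&\ge\Phi(\Omega,m_0)-C\Big(\|m-m_0\|_*+|\Xi|+\sum_a(Z_a+Z_a^2)\Big).
\end{align*}
Here it matters that $\Pi$ is only linear in the negative part of its argument.

It remains to bound the short-range attraction of $m^h$ in $\cR$. Let $\theta_a$ be the cutoff associated with the $2$-neighborhood of the cube $a$. These cutoffs have bounded overlap and are supported in $U$. We apply \eqref{stab} to the localized state $\Gamma_{\sqrt{\theta_a}}$ and the nuclei in the cube $a$. We bound the electronic repulsion by $v\le Y+g(0)$ and \eqref{count}, and sum over $a$. This gives
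$$\int(Y*m^h)\rho\le C\eta(\cT+\cP)+C_\eta\int\theta\rho+C_\eta\sum_aW_a.$$
For small $\eta$, \eqref{hardy} and \eqref{absorb} now yield $\cR-C\,\E|\Xi|\ge-C\sum_a(1+W_a)$. This proves \eqref{large1}.

\paragraph{Upper bound.} For each $a\in A$, choose a ball $\mathfrak b_a\subset\Omega$ of radius $\delta/20$, centered in $\frac\delta4\Z^3$ and within bounded distance of the cube $a$. Each ball is chosen a bounded number of times. The set $\Omega'=\Omega\setminus\bigcup_a\overline{\mathfrak b_a}$ is still thick, because the balls of the same radius centered in $\frac\delta4(\Z+\frac12)^3$ avoid the $\mathfrak b_a$. By \eqref{large1},
\begin{equation}\label{holes}
\Phi(\Omega',m_0)\le\Phi(\Omega,m_0)+C\#A.
\end{equation}

Let $f_a$ be a translate of a fixed normalized bump, supported in $\mathfrak b_a$. With $p_a=C_2(1+Z_a)^{1/3}$, put
\begin{equation}\label{cloud}
\gamma_a=\frac{Z_a}{|B(0,p_a)|}\int_{|p|\le p_a}|f_ae^{ip\cdot x}\rangle\langle f_ae^{ip\cdot x}|\,dp\le\frac{(2\pi)^3Z_a}{|B(0,p_a)|}f_a^2.
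\end{equation}
For large $C_2$ we have $\sum_a\gamma_a\le1$. Let $\Gamma'$ be the quasi-free state with this one-body density matrix. Its density is $\rho'=\sum_aZ_af_a^2$, and its kinetic energy is at most $C\sum_a(1+Z_a^2)$.

Let $\Gamma$ be a minimizer for $\Phi(\Omega',m)$, and put $\tau=\chi*(m^h-\rho')$. We use the trial state $\Gamma\otimes\Gamma'$. We drop the new attractive terms and the entropy of $\Gamma'$, and use \eqref{wick} for $\Gamma'$ and \eqref{local} for $\Gamma$. The result is
$$\Phi(\Omega,m+m^h)\le\cF_m(\Gamma,\tau)+C\sum_a(1+Z_a^2).$$
The function $\tau$ is a sum of terms of integral zero, bounded by $CZ_a$ and supported in balls of fixed radius with bounded overlap. By \eqref{thomson}, $D(\tau)+\Pi(-\tau)\le C\sum_a(1+Z_a^2)$. Finally, by \eqref{expand}, \eqref{lip} and \eqref{screen2},
$$\cF_m(\Gamma,\tau)=2\Phi(\Omega',m)+2D(\tau)-\cF_m(\Gamma,-\tau)\le\Phi(\Omega',m_0)+C\mathcal E.$$
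With \eqref{holes}, this proves \eqref{large2}.\qed

\subsection{Gluing and cutting: proof of Proposition \ref{prop:add}}\label{sec:add}
Proposition \ref{prop:screen} applies to all the pairs $(\Omega_B,m_B)$ with the same constants. Using the vacuum and $\sigma=-\chi*m_B$ in \eqref{screen} gives $\Phi(B)\le C\#B$. By \eqref{local} and \eqref{entropy}, a minimizer $\Gamma$ therefore satisfies
\begin{equation}\label{global}
TS(\Gamma)+|\cF^0_{m_B}(\Gamma)|+\E\,D\big(\chi*(m_B-X)\big)\le C\#B.
\end{equation}
In particular $|\Phi(B)|\le C\#B$.

\paragraph{Step 1. Gluing.}
Let $\Gamma_k$ be a minimizer for $B_k$, with mean charge $\bar\nu_k=\chi*(m_{B_k}-\rho_k)$ and mean potential $\phi_k$. Put
$$\zeta_k=\min\big(1,\dist(\cdot,\R^3\setminus\Omega_{B_k})\big),\quad E=-\sum_k\zeta_k\nabla\phi_k,\quad\sigma=\frac{\dive E}{4\pi}-\sum_k\bar\nu_k.$$
Then $\sigma=\sum_k\big((\zeta_k-1)\bar\nu_k-\nabla\zeta_k\cdot\nabla\phi_k/4\pi\big)$. By Proposition \ref{prop:screen}, $\sigma$ is bounded. It is supported in $\bigcup_k(\partial\Omega_{B_k})^1$, so $\Pi(\sigma)\le C\sum_k|\partial B_k|_1$.

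The $\zeta_k$ live on disjoint sets, so \eqref{thomson} gives $D(\sum_k\bar\nu_k+\sigma)\le\sum_kD(\bar\nu_k)$. In the state $\bigotimes_k\Gamma_k$ the fluctuations around the $\bar\nu_k$ are independent, and their expected Coulomb energies add. The short-range repulsion between different pieces is at most $C\sum_k|\partial B_k|_1$ by \eqref{local}, and the attraction is negative. Now \eqref{glue} follows from \eqref{screen}.

\paragraph{Step 2. Cutting: the short-range terms.}
Let $\Gamma$ be a minimizer for $B$. Below, $j$ runs over $B-A$, and we write $B_j=B\cap(A+j)$ and $\mathcal E=\#(B-A)|\partial A|_1$.

Choose a compactly supported Lipschitz function $\zeta\ge0$ with $\sum_{a\in\Lambda}\zeta(\cdot-a)^2=1$. Let $A'$ be the set of $a\in A$ for which $\zeta(\cdot-a)$ is supported in $\Omega_A$, and put
$$q_j=\Big(\sum_{a\in A'+j}\zeta(\cdot-a)^2\Big)^{1/2}.$$
Then $|\nabla q_j|\le C$, $\sum_{j\in\Lambda}q_j^2=\#A'$, and $\#A-\#A'\le C|\partial A|_1$. The localized state $\Gamma_j=\Gamma_{q_j}$ lives in $\Omega_{B_j}$. Let $\Sigma$ index the cells within a large fixed distance of $\partial\Omega_A$, so that $\#\Sigma\le C|\partial A|_1$. Outside the cells of $\Sigma+j$, the function $q_j$ is either $0$ or $1$ on a whole ball of radius $2$.

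The short-range energy of $\Gamma$ is the integral of a density whose terms are bounded on each cell by \eqref{local}. That of $\Gamma_j$, with the nuclei $m_{B_j}$, is the integral of the same density over $\Omega_{A+j}$, up to $C\#\Sigma$. By Lemma \ref{lem:shearer}, $\sum_jS(\Gamma_j)\ge\#A'\,S(\Gamma)$. With \eqref{global}, we obtain
\begin{equation}\label{cut0}
\sum_j\cF^0_{m_{B_j}}(\Gamma_j)\le\#A\;\cF^0_{m_B}(\Gamma)+C\mathcal E.
\end{equation}

\paragraph{Step 3. Cutting: the electric field.}
The electrons $X_j$ of $\Gamma_j$ are obtained from $X$ by keeping each point with probability $q_j^2$. Put
$$\nu=\chi*(m_B-X),\qquad\nu_j=\chi*(m_{B_j}-X_j),\qquad E=-\nabla v*\nu.$$
For $s\in\R^{\Sigma+j}$ let $\sigma_s=\sum_as_a\1_{Q_a}$. With a large constant $\lambda'$ to be chosen, define
$$J_j(\nu_j)=\min_s\big\{D(\nu_j+\sigma_s)+\lambda'|s|^2\big\}.$$

The function
$$\varsigma=\frac{\dive(q_jE)}{4\pi}-\nu_j=q_j\nu-\nu_j+\frac{\nabla q_j\cdot E}{4\pi}$$
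is supported in the cells of $\Sigma+j$, and $|\varsigma|\le C(|E|+\chi*m_B+\chi*X)$. Let $s$ consist of its cell averages. Solving a Neumann problem in each cell, we find a field $E'$ supported in these cells with $\dive E'=4\pi(\sigma_s-\varsigma)$ and $\|E'\|_2\le C\|\varsigma\|_2$. Applying \eqref{thomson} to $q_jE+E'$ gives
$$J_j(\nu_j)\le\frac1{8\pi}\int q_j^2|E|^2+C\sum_{a\in\Sigma+j}\int_{Q_a}\big(|E|+\chi*m_B+\chi*X\big)^2.$$
We sum over $j$ and use \eqref{local} and \eqref{global}. The same argument applies to the mean charges $\bar\nu=\E\nu$ and $\bar\nu_j=\E\nu_j$. Hence
\begin{equation}\label{cutJ}
\sum_j\E J_j(\nu_j)\le\#A\;\E D(\nu)+C\mathcal E,\qquad\sum_jJ_j(\bar\nu_j)\le\#A\;D(\bar\nu)+C\mathcal E.
\end{equation}

\paragraph{Step 4. Cutting in the Hartree-Fock model.}
We use \eqref{screen} with the $\sigma_s$ that is optimal for $\bar\nu_j$. Since $\Pi(\sigma_s)\le C|s|^2+C\#\Sigma$, we get for large $\lambda'$
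$$\Phi(B_j)\le\cF^0_{m_{B_j}}(\Gamma_j)+J_j(\bar\nu_j)+\E D(\nu_j-\bar\nu_j)+C\#\Sigma.$$
The third term is given by \eqref{wick}, with $q_j\gamma q_j$ in place of $\gamma$. Moving by one lattice step at a time shows that $\#(A\setminus(A+a))\le C|a|\,|\partial A|_1$. Consequently, for $x,y\in\Omega_B$,
$$\sum_jq_j(x)^2q_j(y)^2\ge\#A-C(1+|x-y|)\,|\partial A|_1.$$
Since $(1+|x|)g(x)\le C$ and $\iint|\gamma|^2\le\int\rho\le C\#B$, it follows that
$$\sum_j\E D(\nu_j-\bar\nu_j)\le\#A\;\E D(\nu-\bar\nu)+C\mathcal E.$$
With \eqref{cut0} and \eqref{cutJ}, this proves \eqref{cut}.

\paragraph{Step 5. Cutting in the Schr\"odinger model.}
By \eqref{cut0} and \eqref{cutJ}, it suffices to prove
\begin{equation}\label{cutS}
\Phi(B_j)\le\cF^0_{m_{B_j}}(\Gamma_j)+\E J_j(\nu_j)+C\#\Sigma.
\end{equation}
The optimal $s$ now depends on the positions of the electrons, so we measure it approximately. We have
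$$s=-(\mathsf M+2\lambda')^{-1}\Big(\int_{Q_a}v*\nu_j\Big)_{a\in\Sigma+j},$$
where $\mathsf M\ge0$ is the Coulomb matrix of the cells. For the derivative with respect to an electron at $x_i$, this gives
$$\sum_a|\nabla_{x_i}s_a|^2\le C\sum_{a\in\Sigma+j}(1+|x_i-a|)^{-4}.$$
Let $\beta\ge0$ be the square root of the fourfold convolution of $\1_{[-1/2,1/2]}$. It is $C^1$ and supported in $[-2,2]$. It satisfies $\sum_{k\in\Z}\beta(r-k)^2=1$ and $\sum_{k\in\Z}k\beta(r-k)^2=r$. We apply Lemma \ref{lem:meas} to $\Gamma_j$ with
$$f_n=\prod_a\beta(s_a-n_a),\qquad n\in\Z^{\Sigma+j}.$$
The mixed terms in $\sum_n|\nabla f_n|^2$ vanish, so this sum is at most $C\sum_{i,a}|\nabla_{x_i}s_a|^2$. By \eqref{local} and the integrability of $(1+|x|)^{-4}$, its expectation is at most $C\#\Sigma$. Comparison with a product of discrete Gaussians gives
$$-\sum_np_n\log p_n\le\sum_np_n|n|^2+C\#\Sigma.$$

Given the positions, the weights $f_n^2$ make the $n_a$ independent, with mean $s_a$ and $|n_a-s_a|\le2$. Hence
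$$\sum_nf_n^2\big(D(\nu_j+\sigma_n)+\lambda'|n|^2\big)\le J_j(\nu_j)+C\#\Sigma.$$
We now apply \eqref{screen} to each measured state with its charge $\sigma_n$, for which $\Pi(\sigma_n)\le C|n|^2$. Averaging over $n$ and taking $\lambda'$ large gives \eqref{cutS}.\qed

\subsection{Optimality: proof of Proposition \ref{prop:opt} and Remark \ref{rem:surface}}\label{sec:opt}
In the first case $(\Omega,m_\cK)$ is admissible uniformly in $r$, and $\|m_\cK-m_{\cK_0}\|_*\le Cn$. By \eqref{lip}, the first two terms of \eqref{split} change by at most $Cn$. On the other hand $V(\cK)\ge cn/r$.

In the second case we may assume that $z$ is large, by Theorem \ref{thm:cost}. Remove from $\Omega$ the closed balls of radius $\delta/4$ around the selected nuclei. The remaining set is thick, and by \eqref{large1} the free energy of $\cK_0$ increases by at most $Cn$. In each ball, put a quasi-free state of the form \eqref{cloud} with mean particle number $z$, a radial bump of radius $r=C_3z^{-1/3}\le\delta/4$, and momenta up to $Cz^{1/3}/r$. By Newton's theorem, this cloud and the added nuclear charge together do not interact with anything outside the ball. Their contribution is at most
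$$Cz^{5/3}r^{-2}-\frac{z^2}{2r}+|\mu|z\le-cz^{7/3},$$
provided that $C_3$ and then $z$ are large. This proves Proposition \ref{prop:opt}.

For Remark \ref{rem:surface}, let $\Omega$ be the interior of $\ell Q_0$ with $\ell$ real and large, and let $Z(\ell)$ be the total charge of $\cL\cap\Omega$. The potential of a minimizer is bounded, by Proposition \ref{prop:screen}. Averaging it over a sphere of radius $C\ell$ gives $\int\rho=Z(\ell)+O(\ell)$. Use the minimizers for two chemical potentials $\mu_1\ne\mu_2$ as trial states for each other. The free energies then differ by $(\mu_1-\mu_2)Z(\ell)+O(\ell)$. But $Z(\ell)$ has jumps of order $\ell^2$, so it is not of the form $c\ell^3+o(\ell^2)$.\qed

\subsection{Local statistics: proof of Theorem \ref{thm:stat} and Corollary \ref{cor:CB}}\label{sec:stat}
We claim that for each $\eta>0$ there is a continuous function $h_\eta$ on $\mathfrak X$, depending only on the nuclei in a bounded set, such that
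\begin{equation}\label{approx}
\Big|F(\Omega,\cK)-\int_\Omega h_\eta(m_{\cK-x})\,dx\Big|\le\eta|\Omega|+C_\eta|\partial\Omega|_1
\end{equation}
for all $\delta$-thick $\Omega$ and all $\delta$-regular $\cK$ in $\Omega$.

The measure $m_\cK+\eps\1_\Omega$ is $c\eps$-dense. By \eqref{lip}, replacing $m_\cK$ by it changes $\Phi$ by at most $C\sqrt\eps\,|\Omega|$. We next use \eqref{cells} and Proposition \ref{prop:add} with the unit cubes and the measure $m_\cK+\eps\,dx$. Apply \eqref{cut} with $A=B_\ell$, and average \eqref{glue} over the $\ell^3$ tilings by translates of $B_\ell$. At most $C_\ell|\partial\Omega|_1$ of these translates meet $\partial\Omega$. Therefore
$$\Big|\Phi(\Omega,m_\cK)-\ell^{-3}\sum_{j\in\Z^3\cap\Omega}\Phi(B_\ell+j)\Big|\le\Big(C\sqrt\eps+\frac{C_\eps}\ell\Big)|\Omega|+C_{\eps,\ell}|\partial\Omega|_1.$$
We average this over the origin of the grid. Let $Q=(0,\ell)^3$ and $\zeta=\min(1,\dist(\cdot,\R^3\setminus Q))$, and set
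$$h_\eta(m)=\ell^{-3}\Phi(Q,\zeta m+\eps\1_Q)+\frac12\int\chi\,(\kappa*m)\,dm.$$
By \eqref{lip}, this function is continuous, and inserting $\zeta$ costs at most $C_\eps/\ell$. By \eqref{split}, we obtain \eqref{approx} on choosing $\eps$ small and then $\ell$ large.

Let $P$ be translation-invariant. Apply \eqref{approx} to large cubes and integrate with respect to $P$. This gives $|\int h_\eta\,dP-\int h_{\eta'}\,dP|\le\eta+\eta'$. So $\bar f(P)=\lim_{\eta\to0}\int h_\eta\,dP$ is a uniform limit of continuous affine functions. The limit law in Theorem \ref{thm:stat} is translation-invariant because $|\partial\Omega_n|_1=o(|\Omega_n|)$. The theorem now follows from \eqref{approx}.

In the corollary, the sets $nu(U)$ are uniformly thick with $|\partial(nu(U))|_1\le Cn^2$, and the $\cK_n$ are uniformly regular. By Rademacher's theorem, for almost every $x\in U$ the configuration $\cK_n-nu(x)$ is asymptotic on bounded sets to $\nabla u(x)(\cL-nx)$. The variable $nx$ equidistributes modulo $\Lambda$. Hence the local statistics converge to the mixture of the laws of the uniformly translated crystals $\nabla u(x)\cL$, with weight $|\det\nabla u(x)|\,dx/|u(U)|$. We conclude because $\bar f$ is continuous and affine.\qed

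\appendix
\section{Localization, conditioning and entropy}

\subsection{Localization and conditioning}
We use localization in Fock space as presented in \cite[Appendix A]{HLS2}. For a Lipschitz function $0\le q\le1$, the map $u\mapsto qu\oplus\sqrt{1-q^2}\,u$ lifts to an isometry $\mathcal V$ from the Fock space to its tensor square. The two marginals of $\mathcal V\Gamma\mathcal V^*$ are the localized states $\Gamma_q$ and $\Gamma_{\sqrt{1-q^2}}$. In position space, each electron is sent independently to the first factor with probability $q(x_i)^2$. The state $\Gamma_q$ has one-body density matrix $q\gamma q$, and it is quasi-free if $\Gamma$ is.

\begin{lemma}[Conditioning]\label{lem:cond}
Assume that $q$ and $q'=\sqrt{1-q^2}$ are Lipschitz, and let $\Xi$ denote the positions of the electrons in the second factor. There are states $\Gamma_\Xi$, quasi-free if $\Gamma$ is, with $\E\,\Gamma_\Xi=\Gamma_q$. The positions in $\Gamma_\Xi$ follow the conditional law of the other electrons given $\Xi$, and
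$$S(\Gamma)\le S(\Gamma_{q'})+\E\,S(\Gamma_\Xi).$$
\end{lemma}

\begin{proof}
Restrict $\mathcal V\Gamma\mathcal V^*$ to the algebra generated by all operators on the first factor and the multiplication operators on the second. This defines the law of $\Xi$ and the states $\Gamma_\Xi$. All entropies are finite by \eqref{entropy}. The relative entropy with respect to $\Gamma_q\otimes\Gamma_{q'}$ does not increase under restriction \cite{OP}. Hence
$$S(\Gamma_q)+S(\Gamma_{q'})-S(\Gamma)\ge S(\Gamma_q)-\E\,S(\Gamma_\Xi).$$

Let $\Upsilon(q)=\bigoplus_Nq^{\otimes N}$. For almost every $\Xi=\sum_{i=1}^k\delta_{y_i}$, the state $\Gamma_\Xi$ is proportional to
$$\Upsilon(q)\,a(y_1)\cdots a(y_k)\,\Gamma\,a^\dagger(y_k)\cdots a^\dagger(y_1)\,\Upsilon(q).$$
Suppose that $\Gamma$ is quasi-free. The operator between the two factors $\Upsilon(q)$ is then a multiple of a quasi-free state. Indeed, its reduced density matrices are determinants of the Schur complement of $(\gamma(y_i,y_l))_{i,l}$ in $\gamma$. Conjugation by $\Upsilon(q)$ preserves this property, since the quasi-free states form the trace-norm closure of the normalized $\Upsilon(b)$ with $b\ge0$ trace class, and $\Upsilon(q)\Upsilon(b)\Upsilon(q)=\Upsilon(qbq)$.
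\end{proof}

\subsection{Two entropy inequalities}
The first one is only used in the Schr\"odinger model.

\begin{lemma}[Measurement]\label{lem:meas}
Let $(f_k)$ be a countable family of real symmetric Lipschitz functions of the positions, with $\sum_kf_k^2=1$ almost everywhere. Put $p_k=\E f_k^2$ and, when $p_k>0$, $\Gamma_k=f_k\Gamma f_k/p_k$. Then
$$\sum_kp_k\cF^0_m(\Gamma_k)\le\cF^0_m(\Gamma)+\E\sum_k|\nabla f_k|^2-T\sum_kp_k\log p_k.$$
\end{lemma}

\begin{proof}
The energy is given by the IMS formula. The map $\Psi\mapsto\bigoplus_kf_k\Psi$ is an isometry, and deleting off-diagonal blocks does not lower the entropy. Hence $S(\Gamma)\le\sum_kp_kS(\Gamma_k)-\sum_kp_k\log p_k$.
\end{proof}

The second one is Shearer's inequality \cite{CGFS}. Let $\zeta_a\ge0$, $a\in I$, be finitely many Lipschitz functions with $\sum_a\zeta_a^2=1$ on $\Omega$. For $P\subset I$, let $S(P)$ be the entropy of $\Gamma$ localized by $(\sum_{a\in P}\zeta_a^2)^{1/2}$. Then $S(\emptyset)=0$ and $S(I)=S(\Gamma)$. The strong subadditivity of Lieb and Ruskai \cite{LR}, in the form of \cite[Appendix A.2]{HLS2}, states that
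$$S(P\cup P')+S(P\cap P')\le S(P)+S(P').$$

\begin{lemma}[Coverings]\label{lem:shearer}
If each $a\in I$ belongs to exactly $n$ of the sets $P_j\subset I$, then $\sum_jS(P_j)\ge nS(\Gamma)$.
\end{lemma}

\begin{proof}
Order $I$ and put $s_a=S(\{b\le a\})-S(\{b<a\})$. Add the elements of $P_j$ one at a time, in increasing order. By strong subadditivity, adding $a$ increases $S$ by at least $s_a$. Thus $S(P_j)\ge\sum_{a\in P_j}s_a$, and we sum over $j$.
\end{proof}

\end{document}
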